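# Convergence of Time-Homogeneous Diffusion Models for Arbitrary Data Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generative diffusion models with a random lifetime replace the time-dependent score by a single vector field. They must then decide when to stop. Existing guarantees take this decision from the geometry of the data: the support is a known boundary, a polar set, or low-dimensional. In this work, we show that no such assumption is needed, because the learned drift already determines the lifetime. We give a derivative-free stopping rule and prove the following for every target of unit scale in $\mathbb R^d$. A time-independent score estimate with $L^2$ error $\eta$ yields samples within Wasserstein distance $\sqrt d\,\eta+\varepsilon$, up to logarithmic factors, in $\mathrm{poly}(d,1/\varepsilon)$ steps. No sampler can improve on the term $\sqrt d\,\eta$. We deduce that one ReLU network without time input attains the minimax Wasserstein rate, up to logarithms, for Hölder densities that may vanish. We also extend the rate known for spherical first hitting models to unknown smooth manifolds of codimension at least three.

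## 1 Introduction

Denoising diffusion models generate data by reversing a noising process over a fixed time interval. Their network receives the noise level as an input, and a schedule tells the sampler when it has finished. Models with a random lifetime dispense with both. First hitting diffusion models [21] run a time-homogeneous diffusion until it reaches a known boundary that carries the data. Bienewald and Trottner [2] proved that they are minimax optimal, up to logarithms, for smooth positive densities on the sphere, and left unknown supports and discrete sampling open. For unknown supports, Christensen et al. [5] proposed to reverse a noising process from an exponential time. Experiments also suggest that removing the noise input from a diffusion model often does little harm [16].

The common difficulty is termination. The reversed process has a drift and a killing mechanism, and score matching estimates only the drift. If the data lie on a thin set, the process can be stopped on arrival. Otherwise it moves through the support and must be stopped at the right moment. The learning procedure of [5] therefore assumes a polar support, and its authors note that the killing would otherwise have to be learned as well. The question is whether a learned time-independent score suffices for general data, and at what cost.

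### Our contribution

We answer both parts of this question.

1. **Every distribution can be sampled.** Theorem 2.1 turns any measurable, time-independent score estimate with $L^2$ error $\eta$ into a discrete sampler with Wasserstein error $\sqrt d\,\eta+\varepsilon$, up to logarithms. The only assumption on the target is a tail bound that fixes its scale.
2. **The cost of discarding time is a factor $\sqrt d$.** Time-dependent scores give an error of order $\eta$. Theorem 2.2 shows that with time-independent scores no algorithm can beat $\sqrt d\,\eta$.
3. **The model is statistically optimal.** By Theorem 2.3, one network trained by denoising score matching attains the Wasserstein rate $n^{-(\alpha+1)/(2\alpha+d)}$, up to logarithms, for $\alpha$-Hölder densities with no lower bound. On an unknown $m$-dimensional manifold of codimension at least three it attains the exponent $\alpha/(2\alpha+m)$ of [2], up to an arbitrarily small loss.

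The killing rate involves the divergence of the score, which an $L^2$ error does not control. We show that its *integral along a trajectory* is nevertheless stable. The sampler stops when this estimated integral, which need not be monotone, first exceeds an exponential threshold.

### Related work

Our underlying process is the time reversal of exponentially killed Brownian motion from [5]. The closest quantitative result is that of Kadkhodaie et al. [7], who train a noise-blind denoiser with a different weighting of noise levels. They reach accuracy $\varepsilon$ in far fewer steps than we do, but require $d\gtrsim k^3/\varepsilon^2$, where $k$ is the intrinsic dimension. Time-independent flows are shown in [8] to transport exactly to targets on manifolds of codimension at least two; see also [12]. Poisson flow models [20] add a coordinate that serves as a clock. We know of no earlier guarantee for general targets from a learned score on the data space alone.

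For time-dependent scores, the counterpart of Theorem 2.1 is [4]. The Wasserstein-optimal estimators of [11, 15] use separate networks on many time intervals and assume a lower bound or a shape condition on the density. Unknown manifolds are treated in [1, 18]. Derivative constraints in score matching appear in [3, 15].

Our proof uses a discrete form of the forward–backward martingale decomposition of Lyons and Zheng [9], Young's integration argument [22], the Rademacher–Menshov dyadic decomposition, and an inequality of Falkowski and Słomiński [6]. Itô's formula was used in [14] to avoid divergences when tracking densities along a diffusion.

### Notation

We write $g_t$ for the density of $N(0,tI_d)$, $\xi$ for a standard Gaussian vector, and $\mu(f)=\int f\,d\mu$. The closed centred ball of radius $\varrho$ is $B_\varrho$, and $S^\lambda$ is the $\lambda$-neighbourhood of a set $S$. Besides the Wasserstein distance $\mathcal W_1$, we use *total variation at resolution $\lambda$*,
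$$\mathrm{TV}_\lambda(\mu,\nu)=\inf_{X\sim\mu,\,Y\sim\nu}\mathbb E\big[1\wedge |X-Y|/\lambda\big].$$
Constants $C$ are absolute in Theorems 2.1 and 2.2 and their proofs. In the statistical results they may depend on the dimension and the model parameters, and $\widetilde O$ also hides powers of $\log n$.

### Structure of the paper

Section 2 introduces the model and states the results. Section 3 gives the intermediate bounds and deduces the main statements, and Section 4 discusses limitations. The remaining proofs are in the appendix.

## 2 Setting and main results

Let $d\ge3$, let $\mu$ be the target, and fix an accuracy $\varepsilon\in(0,1/2]$. Put
$$r=\varepsilon^2,\qquad \sigma^2=\varepsilon^2/d,\qquad \Lambda=2d/\varepsilon,\qquad L=\log(d/\varepsilon),$$
and define
$$u=\int_0^\infty \mathrm e^{-rt}g_{\sigma^2+t}\,dt,\qquad U=\mu*u,\qquad \rho=rU,\qquad s=\nabla\log U .$$
Thus $\rho$ is the density of $X+\sqrt{\sigma^2+T}\,\xi$ for independent $X\sim\mu$ and $T\sim\mathrm{Exp}(r)$. We call $s$ the *score* and write $\|v\|_U^2=\int|v|^2U$.

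The denoising loss [19] of a vector field $v$ without time input is
$$\begin{aligned}\ell_v(x)&=\int_0^\infty \mathrm e^{-rt}\,\mathbb E\Big|v\big(x+\sqrt{\sigma^2+t}\,\xi\big)+\frac{\xi}{\sqrt{\sigma^2+t}}\Big|^2dt\\&=\ell_0+\int\big(|v(z)|^2u(z-x)-2v(z)\cdot\nabla u(z-x)\big)\,dz,\end{aligned}\tag{2.1}$$
where $\ell_0=d\int_0^\infty \mathrm e^{-rt}(\sigma^2+t)^{-1}dt$. Integrating against $\mu$ and using $\ell_s\ge0$ gives
$$\mu(\ell_v)-\mu(\ell_s)=\|v-s\|_U^2,\qquad \|s\|_U^2\le\ell_0\le CdL.\tag{2.2}$$
Since $(r-\frac12\Delta)U=\mu*g_{\sigma^2}$, we also have
$$\kappa:=r-\tfrac12\big(\operatorname{div}s+|s|^2\big)=\frac{\mu*g_{\sigma^2}}{U}\ge0.\tag{2.3}$$
The diffusion with drift $s$, started from $\rho$ and killed at rate $\kappa$, is a reversed Brownian motion with terminal law $\mu*g_{\sigma^2}$; compare [5]. This motivates our algorithm, but the proofs use only a discrete version of it.

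### 2.1 Assumptions on the target distribution

The sampling results assume only

- **(H0)** $\int \mathrm e^{|x|}\mu(dx)\le \mathrm e$.

This covers every distribution on $B_1$, and every distribution with exponential tails after rescaling. The statistical results assume one of the following, for some $\alpha,H>0$.

- **(H1)** $\mu$ has a density $p$ supported in $B_1$ with $\|p\|_{C^\alpha(\mathbb R^d)}\le H$.
- **(H2)** $\mu$ has a density $p\ge1/H$ with $\|p\|_{C^\alpha(\mathcal M)}\le H$ on an unknown compact $C^\infty$ submanifold $\mathcal M\subset B_1$ without boundary, of dimension $1\le m\le d-3$.

### 2.2 Generation and estimation strategy

Let $\hat s$ be a measurable vector field. We project its values onto $B_\Lambda$, which by Lemma 3.1 does not increase $|\hat s-s|$. Set $\tau=\varepsilon^{12}d^{-9}$, and let $K=2^J$ be the smallest power of two with $K\ge L/(r\tau)$.

**Algorithm 1 (generative algorithm).**

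1. Draw independent $T\sim\mathrm{Exp}(r)$ and $\mathcal E\sim\mathrm{Exp}(1)$. Draw $\hat Z_0\sim N(0,(\sigma^2+T)I_d)$ and set $\hat A_0=0$.
2. For $k=1,\dots,K$, with fresh Gaussian vectors $\xi_k$, set
$$\begin{aligned}\hat Z_k&=\hat Z_{k-1}+\tau\hat s(\hat Z_{k-1})+\sqrt\tau\,\xi_k,\\ \hat A_k&=\hat A_{k-1}+r\tau-\tfrac12\big(\hat s(\hat Z_k)-\hat s(\hat Z_{k-1})\big)\cdot(\hat Z_k-\hat Z_{k-1})-\tfrac\tau2|\hat s(\hat Z_{k-1})|^2.\end{aligned}$$
If $\hat A_k>\mathcal E$, stop and output $\hat Z_{k-1}$.
3. If the loop did not stop, output $\hat Z_K$.

The stopping rule reuses the evaluations of $\hat s$ made for the drift. Negative increments of $\hat A$ are kept, since the proof relies on their cancellation. We denote the law of the output by $\hat\mu$, and the law of its projection onto $B_L$ by $\hat\mu_L$.

Given i.i.d. data $X_1,\dots,X_n\sim\mu$, take $\varepsilon=n^{-2}$ and $Q=[-n^2\log^2n,\,n^2\log^2n]^d$. Let $\mathrm{NN}(\mathsf S)$ consist of the ReLU networks $\mathbb R^d\to\mathbb R^d$ of depth at most $\log^2n$ with at most $\mathsf S$ non-zero parameters, each bounded by $n^{\log n}$, and with output set to zero outside $Q$. Under (H1), put $h=n^{-1/(2\alpha+d)}$, $b=\log^3n$ and
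$$\mathcal S=\Big\{v\in\mathrm{NN}(h^{-d}\log^3n):\ |v(z)|\le\frac b{1+|z|},\ \ |v(z)-v(z')|\le b(|z-z'|+h)\ \ \forall z,z'\Big\}.$$
Under (H2), fix $\gamma\in(0,1)$ and put $\mathsf N=n^{m/(2\alpha+m)}$ and
$$\mathcal S=\Big\{v\in\mathrm{NN}(\mathsf Nn^\gamma):\ \sup_x\int|v(z)|^2u(z-x)\,dz\le\log^6n\Big\}.$$
The growth constraints play the same role as the one in [2]. Neither class depends on the support. The estimator $\hat s$ is any measurable choice that minimises $n^{-1}\sum_i\ell_v(X_i)$ over $\mathcal S$ to within $1/n$.

### 2.3 Main results

For a Borel set $S$, define
$$\Gamma(S)=\int_0^\infty\sup_x\,(g_t*\mathbf 1_S)(x)\,dt .$$
This bounds the expected time that Brownian motion spends in $S$. For a ball, $\Gamma(B_\varrho)=\varrho^2\,\mathbb E|\xi|^{-2}=\varrho^2/(d-2)$.

**Theorem 2.1.** *Let $\mu$ satisfy (H0), let $\hat s$ be measurable, and put $\eta=\|\hat s-s\|_U$. Algorithm 1 evaluates $\hat s$ at most $2Ld^9\varepsilon^{-14}+1$ times, and*
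$$\mathcal W_1(\mu,\hat\mu_L)\le CL^6\big(\sqrt d\,\eta+\varepsilon\big).\tag{2.4}$$
*Moreover, for every Borel set $S$ and every $\lambda>0$,*
$$\mathrm{TV}_\lambda(\mu,\hat\mu)\le CL^5\Big(1+\frac{\sqrt{d\,\Gamma(S^\lambda)}}{\lambda}\Big)\big(\sqrt d\,\eta+\varepsilon\big)+\frac{2\varepsilon}\lambda+\mu(S^c).\tag{2.5}$$

On a manifold of codimension at least three, $\Gamma(\mathcal M^\lambda)=O(\lambda^2)$. There the first term of (2.5) does not deteriorate as $\lambda\to0$, so the same algorithm gives a guarantee of total variation type.

If $\hat s$ may depend on time and $\eta^2$ is the excess of the same loss, the Girsanov argument of [4] gives (2.4) without the factor $\sqrt d$. In our setting this factor cannot be removed.

**Theorem 2.2.** *For every $d\ge3$, $\varepsilon\in(0,1/2]$ and $\eta>0$, there are targets $\mu_0,\mu_1$ satisfying (H0) and a single field $\hat s$ such that*
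$$\|\hat s-s_i\|_{U_i}\le\eta\quad(i=0,1),\qquad \mathcal W_1(\mu_0,\mu_1)\ge\tfrac17\big(1\wedge\sqrt d\,\eta\big),$$
*where $U_i=\mu_i*u$ and $s_i=\nabla\log U_i$. Hence every sampler, even with complete knowledge of $\hat s$, has error at least $(1\wedge\sqrt d\,\eta)/14$ for one of these targets.*

**Theorem 2.3.** *Run Algorithm 1 with the estimator of Section 2.2.*

*(i) Uniformly over targets satisfying (H1),*
$$\mathbb E\,\mathcal W_1(\mu,\hat\mu_L)=\widetilde O\big(n^{-(\alpha+1)/(2\alpha+d)}\big).$$

*(ii) For each $\mathcal M$, uniformly over targets satisfying (H2),*
$$\mathbb E\,\mathrm{TV}_{1/n}(\mu,\hat\mu)=O\big(n^{-\alpha/(2\alpha+m)+\gamma}\big).$$

The rate in (i) is minimax for large enough $H$: the lower bound of [10] perturbs a density that is constant on a cube, and applies unchanged. In (ii), ordinary total variation is uninformative because the output has a Lebesgue density. The exponent $\alpha/(2\alpha+m)$ is the classical one for a known manifold, whose lower bound uses bumps much wider than $1/n$.

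## 3 Proof of the convergence rates

### 3.1 Comparison with a reversed random walk

Mixing over noise levels makes the score uniformly regular, whatever the target.

**Lemma 3.1.** *For every probability measure $\nu$, the function $\phi=\log(\nu*u)$ satisfies $|\nabla\phi|\le\Lambda$. Its directional derivatives of order $j=2,3$ along unit vectors are bounded by $C\Lambda^j$. In addition, for every $j\ge0$,*
$$|\nabla^ju(w)|\le C_{d,j}\big(|w|^{-1}+\sqrt r\big)^ju(w),\qquad |\nabla^ju(w)|\le C_{d,j}(|w|+\sigma)^{2-d-j}.\tag{3.1}$$

The proof is in Appendix A. Put $\theta=\mathrm e^{-r\tau}$. Our choice of parameters gives
$$\Lambda^2\tau\le1,\quad J\le CL,\quad\theta^K\le\varepsilon,\quad K\Lambda^3(d\tau)^{3/2}\le16L\varepsilon,\quad Kd\Lambda^4\tau^2\le L\varepsilon^2.\tag{3.2}$$

Let $\mu'=(1-\theta)^{-1}\int_0^\tau r\mathrm e^{-rt}\mu*g_{\sigma^2+t}\,dt$. Then $\mathcal W_1(\mu,\mu')\le2\varepsilon$ and $\rho=(1-\theta)\sum_{j\ge0}\theta^j\mu'*g_{j\tau}$.

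Let $Y$ be a random walk with $Y_0\sim\mu'$ and $N(0,\tau I_d)$ steps. Let $\zeta$ be independent of $Y$ with $\mathbb P(\zeta\ge k)=\theta^k$. Our reference chain is $Z_k=Y_{\zeta-k}$ for $0\le k\le\zeta$, so that $Z_0\sim\rho$ and $Z_\zeta\sim\mu'$. Write $\Delta_j=z_j-z_{j-1}$ for the increments of a path. On $\{\zeta\ge k\}$, the vector $(Z_0,\dots,Z_k)$ has density
$$p_k=\theta^k\rho(z_k)\prod_{j=1}^kg_\tau(\Delta_j).\tag{3.3}$$

The initial law of Algorithm 1 is $ru$. Its total variation distance to $\rho$ is at most
$$\int|x|\,\mu(dx)\int_0^\infty r\mathrm e^{-rt}(2\pi t)^{-1/2}dt\le\varepsilon.$$
At this cost we assume from now on that $\hat Z_0\sim\rho$.

Let $\hat\zeta$ be the index of the output, and write $x^*_k=\max_{0\le j\le k}x_j$. For $k\le K$ we have $\{\hat\zeta\ge k\}=\{\hat A_k^*\le\mathcal E\}$. The transition density of $\hat Z$, multiplied by $\exp(\hat A_{j-1}-\hat A_j)$, equals
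$$\theta\, g_\tau(\Delta_j)\exp\big(\tfrac12(\hat s(z_{j-1})+\hat s(z_j))\cdot\Delta_j\big).$$
Consequently, on $\{\hat\zeta\ge k\}$ the vector $(\hat Z_0,\dots,\hat Z_k)$ has density
$$\hat p_k=M_kp_k,\qquad M_k=\exp(\Sigma_k-D_k),\tag{3.4}$$
where
$$\Sigma_k=\sum_{j=1}^k\Big[\tfrac12\big(\hat s(z_{j-1})+\hat s(z_j)\big)\cdot\Delta_j-\log\frac{\rho(z_j)}{\rho(z_{j-1})}\Big],\qquad D_k=\hat A_k^*-\hat A_k\ge0.$$
Here $\hat A_k$, $\Sigma_k$, $D_k$ and $M_k$ are regarded as functions of $z_0,\dots,z_k$. Below they are evaluated along $Z$ unless stated otherwise.

### 3.2 Variation bounds

The 2-variation of a real sequence up to time $l$ is the seminorm
$$\|x\|_l=\max_{0=k_0<\dots<k_p\le l}\Big(\sum_i|x_{k_i}-x_{k_{i-1}}|^2\Big)^{1/2}.$$

**Lemma 3.2.** *Let $l\le2^J$.*

*(a) $\|x\|_l\le\sqrt2\sum_{j=0}^J\big(\sum_{i:\,i2^j\le l}|x_{i2^j}-x_{(i-1)2^j}|^2\big)^{1/2}$.*

*(b) If $x_0=0$, then $\big|\sum_{k=1}^lx_k(y_k-y_{k-1})\big|\le(J+1)\|x\|_l\|y\|_l$.*

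*(c) If $x_0=y_0=0$, then $\|x^*-y^*\|_l\le\|x-y\|_l$.*

These are the facts from the literature mentioned in the introduction; part (c) is due to [6]. Short proofs are in Appendix A. Put $\bar\zeta=\zeta\wedge K$. The next proposition is the central estimate, and it needs no regularity of $\hat s$.

**Proposition 3.3.** *If $\eta\le1$, then $V=\|\Sigma\|_{\bar\zeta}+\|D\|_{\bar\zeta}$ satisfies $\mathbb EV\le CL^{3/2}(\sqrt d\,\eta+\varepsilon)$.*

**Proposition 3.4.** *Let $f:\mathbb R^d\to[0,1]$ be $\lambda^{-1}$-Lipschitz and vanish outside a Borel set $S'$. Put $F_k=f(Z_k)$. With probability at least $1-2\varepsilon$,*
$$\|F\|_{\bar\zeta}\le\Theta:=CL^2\big(1+\sqrt{d\,\Gamma(S')}/\lambda\big).$$

Both propositions are proved in Appendix B.

### 3.3 Generalisation and approximation error

**Proposition 3.5.** *The estimator of Section 2.2 satisfies*
$$\mathbb E\|\hat s-s\|_U^2=\begin{cases}\widetilde O\big(n^{-(2\alpha+2)/(2\alpha+d)}\big)&\text{under (H1)},\\ \widetilde O\big(n^{-2\alpha/(2\alpha+m)+\gamma}\big)&\text{under (H2)}.\end{cases}$$
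*Under (H2), moreover, $\Gamma(\mathcal M^\lambda)\le C\lambda^2$ for all $\lambda>0$.*

The proof is in Appendix D. Under (H1), $U$ is two orders smoother than $p$ and is bounded below near the data even where $p$ vanishes. This is why one unweighted fit suffices for the Wasserstein rate.

### 3.4 Proof of the main statements

*Proof of Theorem 2.1.* For (2.5) we may assume $\eta\le1$. By Kantorovich duality, it suffices to bound $\mu(f)-\hat\mu(f)$ for $\lambda^{-1}$-Lipschitz $f$ with values in $[0,1]$. Replacing $f$ by $f\wedge(1-\operatorname{dist}(\cdot,S)/\lambda)_+$ lowers this difference by at most $\mu(S^c)$. So let $f$ vanish outside $S'=S^\lambda$.

Consider the decreasing conditions on a path
$$G_k=\{\|\Sigma\|_k+\|D\|_k\le1,\ \|F\|_k\le\Theta\}.$$
Each $G_k$ depends only on $z_0,\dots,z_k$. Let $\vartheta$ be the last $k\le\bar\zeta$ for which $Z$ satisfies $G_k$, and let $\hat\vartheta$ be the last $k\le\hat\zeta$ for which $\hat Z$ does.

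Write $f(Z_\vartheta)=F_0+\sum_{k\ge1}\mathbf 1_{\{\bar\zeta\ge k\}\cap G_k}(F_k-F_{k-1})$, and likewise for $\hat Z$. Then (3.4) gives the exact identity
$$\mathbb Ef(\hat Z_{\hat\vartheta})-\mathbb Ef(Z_\vartheta)=\mathbb E\sum_{k=1}^\vartheta(M_k-1)(F_k-F_{k-1}).$$
Up to time $\vartheta$ we have $\log M_k\le1$, so $\|M-1\|_\vartheta\le \mathrm eV$. By Lemma 3.2(b), the right-hand side is at most $\mathrm e(J+1)\Theta\,\mathbb EV$ in absolute value.

It remains to remove the truncation. Markov's inequality and Proposition 3.4 give
$$\mathbb P(\vartheta<\bar\zeta)\le\mathbb EV+2\varepsilon.$$
On $G_{k-1}\cap\{|\Delta_k|\le1/\Lambda\}$ we have $M_k\le\exp(\Sigma_{k-1}+2\Lambda|\Delta_k|)\le \mathrm e^3$. Apply (3.4) to the sets $(G_{k-1}\setminus G_k)\cap\{|\Delta_k|\le1/\Lambda\}$ and sum over $k$. This yields
$$\mathbb P(\hat\vartheta<\hat\zeta)\le \mathrm e^3\,\mathbb P(\vartheta<\bar\zeta)+\mathbb P\Big(\max_{k\le K}|\hat Z_k-\hat Z_{k-1}|>1/\Lambda\Big).$$
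Since $|\hat Z_k-\hat Z_{k-1}|\le\sqrt\tau(1+|\xi_k|)$, third moments and (3.2) bound the last probability by $CL\varepsilon$. Finally, $\mathbb P(\zeta>K)\le\varepsilon$ and $|\mathbb Ef(Z_\zeta)-\mu(f)|\le2\varepsilon/\lambda$. Altogether,
$$|\mu(f)-\hat\mu(f)|\le CL\Theta\,\mathbb EV+CL\varepsilon+2\varepsilon/\lambda,$$
and Proposition 3.3 proves (2.5).

For (2.4), take $S=B_L$ and $\lambda=2L$. Then $d\,\Gamma(S^\lambda)/\lambda^2\le27/4$. By (H0), both $\mu(B_L^c)$ and $\int(|x|-L)_+\,\mu(dx)$ are at most $\mathrm e^{1-L}\le\varepsilon$. The projections of $x$ and $y$ onto $B_L$ are at distance at most $|x-y|\wedge2L$. Therefore $\mathcal W_1(\mu,\hat\mu_L)\le2L\,\mathrm{TV}_{2L}(\mu,\hat\mu)+\varepsilon$, and (2.4) follows. ∎

*Proof of Theorem 2.3.* Condition on the data and apply (2.4), respectively (2.5) with $S=\mathcal M$ and $\lambda=1/n$. Then take expectations and use Proposition 3.5. ∎

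Theorem 2.2 is proved in Appendix C.

## 4 Conclusion

A time-independent score determines both where to move and when to stop, for every target with exponential tails. Discarding the noise level costs a factor $\sqrt d$ in the required score accuracy, up to logarithms, and it need not cost anything in the statistical exponent.

Three limitations remain. The number of steps is polynomial but large, because we use a constant step size and uniform derivative bounds. On manifolds we obtain the total variation exponent in codimension at least three, but not the faster Wasserstein rate known for time-dependent scores [1, 18]. Codimensions one and two are covered by Theorem 2.1 but not by Theorem 2.3. Finally, we assume that the empirical loss can be approximately minimised and do not analyse its optimisation.

## Appendix A Technical results

*Proof of Lemma 3.1.* Fix $w\ne0$ and put $y=|w|/t$. Let $\langle\cdot\rangle$ denote the average over $t\ge\sigma^2$ with weight $\mathrm e^{-rt}g_t(w)$. For $j\ge0$,
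$$\frac d{dt}\big(y^j\mathrm e^{-rt}g_t(w)\big)=y^j\mathrm e^{-rt}g_t(w)\Big(\frac{y^2}2-\frac{d+2j}{2t}-r\Big).$$
The integral of the left-hand side over $[\sigma^2,\infty)$ is non-positive. Hence
$$\langle y^{j+2}\rangle\le(d+2j)\langle y^j/t\rangle+2r\langle y^j\rangle.\tag{A.1}$$
Using $1/t\le\sigma^{-2}$, we get $\langle y^2\rangle\le\Lambda^2$ and $\langle y^4\rangle\le\Lambda^4$.

We have $|\nabla g_t|=yg_t$, and directional derivatives of $g_t$ of order $j$ are bounded by $C_j(y+t^{-1/2})^jg_t$. Thus $|\nabla u|\le\Lambda u$, and directional derivatives of $u$ of order $j\le3$ are bounded by $C\Lambda^ju$. These inequalities survive convolution with $\nu$, and the bounds on $\phi$ follow by the chain rule.

Next insert $1/t=y/|w|$ in (A.1). Cauchy–Schwarz for $j=0$, followed by induction, gives $\langle y^j\rangle\le C_{d,j}(|w|^{-1}+\sqrt r)^j$. Since $t^{-1/2}\le y+|w|^{-1}$, the first bound in (3.1) follows. For the second, integrate $|\nabla^jg_t(w)|\le C_{d,j}t^{-(d+j)/2}\mathrm e^{-|w|^2/(4t)}$ over $t\ge\sigma^2$. ∎

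*Proof of Lemma 3.2.* (a) Every interval with integer endpoints is a union of non-overlapping dyadic intervals, with at most two of each length. Decompose each interval of a partition in this way and apply Minkowski's inequality.

(b) Extend both sequences constantly up to $2^J$, and set $I_j=\sum_ix_{i2^j}(y_{i2^j}-y_{(i-1)2^j})$. The sum in question is $I_0$, and $|I_J|\le\|x\|_l\|y\|_l$. Moreover,
$$I_j-I_{j+1}=\sum_i\big(x_{(2i-1)2^j}-x_{2i2^j}\big)\big(y_{(2i-1)2^j}-y_{(2i-2)2^j}\big).$$
By Cauchy–Schwarz, this is at most $\|x\|_l\|y\|_l$ in absolute value.

(c) Put $R=x^*-y^*$ and $N=x-y$. If $R_k>R_{k-1}$, then $x_k^*=x_k$, so $R_k\le N_k$. Similarly, $R_k<R_{k-1}$ implies $R_k\ge N_k$.

Among the sequences $(k_i)$ attaining $\|R\|_l$, choose one with the fewest points, and then with the smallest $\sum_i k_i$. Its increments are non-zero and alternate in sign. If $R_{k_i}>R_{k_{i-1}}$, then $R_{k_i}>R_{k_i-1}$, since otherwise $k_i$ could be replaced by $k_i-1$. Thus $R\le N$ at the peaks, and likewise $R\ge N$ at the troughs. As $R_0=N_0$, we obtain $|R_{k_i}-R_{k_{i-1}}|\le|N_{k_i}-N_{k_{i-1}}|$ for all $i$. ∎

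## Appendix B Proofs for Section 3.2

*Proof of Proposition 3.3.* Write $e=\hat s-s$, $e_k=e(Z_k)$, $s_k=s(Z_k)$ and $\nabla s_k=\nabla s(Z_k)$. By (3.3), every $\psi\ge0$ satisfies
$$\tau\sum_{k\ge0}\mathbb E[\psi(Z_k);\zeta\ge k]=\frac{r\tau}{1-\theta}\int\psi U\le2\int\psi U.\tag{B.1}$$

**Step 1: decomposition.** Put $A_k=\tau\sum_{j=1}^k\kappa(Z_j)$ and $N=\hat A-A$. By (2.3), $A$ is non-decreasing, so $A=A^*$. Since $D=(\hat A^*-A^*)-N$, Lemma 3.2(c) gives $\|D\|_{\bar\zeta}\le2\|N\|_{\bar\zeta}$.

By Lemma 3.1, the trapezoidal rule and Taylor's formula,
$$\begin{aligned}\Sigma_k-\Sigma_{k-1}&=\tfrac12e_{k-1}\cdot\Delta_k+\tfrac12e_k\cdot\Delta_k+R_k,\\ N_k-N_{k-1}&=\tfrac12e_{k-1}\cdot\Delta_k-\tfrac12e_k\cdot\Delta_k-\tfrac12\big(\Delta_k^\top\nabla s_k\Delta_k-\tau\operatorname{tr}\nabla s_k\big)\\&\qquad-\tau e_{k-1}\cdot s_{k-1}-\tfrac\tau2|e_{k-1}|^2+R_k',\end{aligned}$$
with $|R_k|+|R_k'|\le C\Lambda^3(|\Delta_k|^3+\tau|\Delta_k|)$. We bound the 2-variation of the partial sums of each term, setting all terms with $k>\zeta$ to zero. We use two estimates:

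- The 2-variation is at most the sum of the absolute values of the terms.
- For terms $\beta_k$ that are orthogonal in $L^2$, Lemma 3.2(a) bounds the expected 2-variation by $CL(\sum_k\mathbb E\beta_k^2)^{1/2}$.

**Step 2: backward martingales.** Under (3.3), conditionally on $\zeta\ge k$, the vectors $Z_k,\Delta_1,\dots,\Delta_k$ are independent and the increments are centred Gaussian. For $j<k$, the increment $\Delta_j$ is then independent of $(Z_j,Z_k,\Delta_k)$.

It follows that the terms $e_k\cdot\Delta_k$ are orthogonal. By (B.1), their second moments sum to at most $2\eta^2$. The terms $\Delta_k^\top\nabla s_k\Delta_k-\tau\operatorname{tr}\nabla s_k$ are orthogonal for the same reason. Their second moments sum to at most $CKd\Lambda^4\tau^2\le CL\varepsilon^2$. These two families contribute at most $CL\eta+CL^{3/2}\varepsilon$.

**Step 3: forward martingale.** Given $\zeta\ge k$ and $Z_0,\dots,Z_{k-1}$, the density of $Z_k$ is proportional to $\rho(z)g_\tau(z-Z_{k-1})$. Integration by parts shows that the conditional mean $\bar\Delta_k$ of $\Delta_k$ is $\tau$ times the conditional mean of $s_k$. The conditional covariance is
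$$\tau I_d+\tau^2\nabla^2\log(\rho*g_\tau)(Z_{k-1})\preceq C\tau I_d,$$
by Lemma 3.1 with $\nu=\mu*g_\tau$. Therefore the terms $e_{k-1}\cdot(\Delta_k-\bar\Delta_k)$ are orthogonal, with second moments summing to at most $C\eta^2$. They contribute at most $CL\eta$.

**Step 4: terms of bounded variation.** By Cauchy–Schwarz, (B.1) and (2.2),
$$\mathbb E\sum_{k=1}^{\bar\zeta}\Big(|e_{k-1}\cdot\bar\Delta_k|+\tau|e_{k-1}\cdot s_{k-1}|+\tau|e_{k-1}|^2\Big)\le4\eta\|s\|_U+2\eta^2\le C\sqrt{dL}\,\eta.$$
By (3.2), the remainders contribute at most $CK\Lambda^3(d\tau)^{3/2}\le CL\varepsilon$. Adding the contributions proves the claim. ∎

*Proof of Proposition 3.4.* Condition on $\zeta$, and put $t_j=2^j\tau$ and $\Gamma=\Gamma(S')$. The points $Z_{i2^j}$ with $i2^j\le\bar\zeta$, read backwards, form a random walk with $N(0,t_jI_d)$ steps. There are at most $2K$ dyadic increments over all levels $j$. By Gaussian concentration, with probability at least $1-\varepsilon$ all of them satisfy
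$$|Z_{i2^j}-Z_{(i-1)2^j}|^2\le CdLt_j.$$

Let $n_j$ be the number of points of the level-$j$ walk that lie in $S'$. The integrand defining $\Gamma$ is non-increasing in $t$. Hence, from any starting point, the expected number of later visits to $S'$ is at most $\Gamma/t_j$. The probability of more than $2\Gamma/t_j$ later visits is thus at most $1/2$. Iterating with the strong Markov property, we find that with probability at least $1-\varepsilon$,
$$n_j\le CL(1+\Gamma/t_j)\quad\text{for all }j\le J.$$

An increment of $F$ vanishes unless one endpoint lies in $S'$. On the intersection of the two events,
$$\sum_i|F_{i2^j}-F_{(i-1)2^j}|^2\le2n_j\Big(1\wedge\frac{CdLt_j}{\lambda^2}\Big)\le CL^2\Big(1+\frac{d\Gamma}{\lambda^2}\Big).$$
Now apply Lemma 3.2(a). ∎

## Appendix C Proof of the lower bound

Let $\nu$ be the law of $\sqrt T\,\xi$ with $T\sim\mathrm{Exp}(d)$. Put $q=\frac12\wedge\frac{\sqrt d\,\eta}5$ and
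$$\mu_0=\delta_0,\qquad\mu_1=(1-q)\delta_0+q\nu,\qquad\hat s=s_0 .$$
From $\sqrt T|\xi|\le\frac12(dT+|\xi|^2/d)$ we get $\int \mathrm e^{|x|}d\nu\le2(1-1/d)^{-d/2}\le4$. So both targets satisfy (H0). Since $\mathbb E|\xi|\ge\sqrt{d-1}$,
$$\mathcal W_1(\mu_0,\mu_1)=q\,\mathbb E\sqrt T\,\mathbb E|\xi|\ge0.72\,q\ge\tfrac17(1\wedge\sqrt d\,\eta).$$
It remains to bound $\|s_0-s_1\|_{U_1}$.

Let $\tilde u=\int_0^\infty \mathrm e^{-dt}g_{\sigma^2+t}\,dt$, $\beta=d-r$ and $\varphi=\tilde u/u\in(0,1]$. The resolvent identity $\nu*u=\frac d\beta(u-\tilde u)$ gives $U_1/u=1-q+q\frac d\beta(1-\varphi)\ge\frac12$. Therefore
$$\|s_0-s_1\|_{U_1}^2\le2q^2(d/\beta)^2\int|\nabla\varphi|^2u.\tag{C.1}$$

The function $\varphi$ has bounded first and second derivatives, by the proof of Lemma 3.1. We integrate $|\nabla\varphi|^2=\frac12\Delta(\varphi^2)-\varphi\Delta\varphi$ against $u$, using $\frac12\Delta u=ru-g_{\sigma^2}$ and $\frac12\Delta\tilde u=d\tilde u-g_{\sigma^2}$. This gives
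$$\int|\nabla\varphi|^2u=\int(2\varphi-\varphi^2)g_{\sigma^2}-(2d-r)\int\varphi^2u\le1-(2d-r)\int\varphi^2u.$$

Consider the finite measure $\mathfrak m=\mathrm e^{-rt}g_{\sigma^2+t}(z)\,dt\,dz$. Under it, $\varphi(z)$ is the conditional mean of $\mathrm e^{-\beta t}$ given $z$, and $\int \mathrm e^{-2\beta t}d\mathfrak m=1/(2d-r)$. The last bound thus equals $(2d-r)\int(\mathrm e^{-\beta t}-\varphi)^2d\mathfrak m$. It can only increase if $\varphi$ is replaced by $\exp(\beta\sigma^2-\beta|z|^2/d)$. With $\chi=|\xi|^2/d$, we obtain
$$\begin{aligned}\int|\nabla\varphi|^2u&\le(2d-r)\,\mathrm e^{2\beta\sigma^2}\,\mathbb E\int_0^\infty(\mathrm e^{-\beta t}-\mathrm e^{-\beta t\chi})^2dt\\&=\frac{2d-r}\beta\,\mathrm e^{2\beta\sigma^2}\,\mathbb E\frac{(1-\chi)^2}{2\chi(1+\chi)}\le\frac{2d-r}\beta\cdot\frac{\sqrt{\mathrm e}}{d-2}.\end{aligned}$$
The last step uses $\mathbb E[(1-\chi)^2/\chi]=2/(d-2)$. Inserting this in (C.1), with $d\ge3$ and $r\le1/4$, gives $\|s_0-s_1\|_{U_1}^2\le25q^2/d\le\eta^2$. ∎

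## Appendix D Proofs for Section 3.3

### D.1 Preliminaries

Throughout, $n$ is sufficiently large. We use two published facts.

- **(N1)** [13, Theorem 5] A function in the unit ball of $C^\beta([-1,1]^j)$ can be approximated uniformly to within $O(N^{-\beta/j})$ by a ReLU network of depth $O(\log N)$ with $O(N\log N)$ bounded non-zero parameters.
- **(N2)** [17, Lemma 3] For $\mathsf S\le n^2$, every subset of $\mathrm{NN}(\mathsf S)$ has an $n^{-3}$-net in the supremum norm with log-cardinality $\widetilde O(\mathsf S)$.

Suppose the function in (N1) vanishes on the boundary of the cube and is extended by zero. We can clip the input to the cube and soft-threshold the output at the error level. The network then vanishes wherever the function does, and the error at most doubles. We call this *localisation*.

Let $(\chi_j)_{j\ge0}$ be a standard smooth dyadic partition of unity, with $\chi_0$ supported in $B_4$ and $\chi_j$ supported in $\{2^j\le|z|\le2^{j+2}\}$ for $j\ge1$. By (3.1),
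$$|\nabla^js(z)|\le C_j\big(|z|^{-1}+\sqrt r\big)^{j+1}\qquad(|z|\ge2).\tag{D.1}$$
On the dyadic annuli that meet $Q$, we have $|z|^{-1}+\sqrt r\le C\log^2n/|z|$. Outside $Q$ we have $|s|\le C\sqrt r$, so $\int_{Q^c}|s|^2U\le C\int_{Q^c}\rho$. This decays faster than any power of $n$.

Let $\mu_n$ be the empirical measure. By (2.2), every $\bar v\in\mathcal S$ satisfies
$$\|\hat s-s\|_U^2\le\|\bar v-s\|_U^2+(\mu-\mu_n)(\ell_{\hat s}-\ell_{\bar v})+1/n.\tag{D.2}$$
In both classes $\|v\|_U=\widetilde O(1)$, so events of probability $1/n$ contribute only $\widetilde O(1/n)$ to the risk.

### D.2 Proof of Proposition 3.5 under (H1)

**Step 1: approximation.** By (3.1), $U$ and $\nabla U$ are bounded and $U(z)\le C(1+|z|)^{2-d}$. Also $U\ge c>0$ on $B_4$. Since $\|\nabla^2g_t\|_{L^1}\le C/t$,
$$\|\nabla^2U\|_{C^\alpha}\le H\|\nabla^2u\|_{L^1}\le C\log n.$$
Together with (D.1), this shows that $s$ is $O(\log n)$-Lipschitz. It also shows that the functions $2^j(\chi_js)(2^{j+2}\,\cdot)$ have $C^{\alpha+1}$ norm $\widetilde O(1)$, for the $O(\log n)$ indices needed to cover $Q$.

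Approximate each of them by (N1) with $N=\lceil h^{-d}\rceil$, localise, rescale and sum. The result $\bar v$ has $O(h^{-d}\log^2n)$ parameters and satisfies
$$|\bar v(z)-s(z)|\le\widetilde O(h^{\alpha+1})/(1+|z|)\quad\text{on }Q.$$
In particular $|\bar v-s|\le h$ on $\mathbb R^d$. Hence $\bar v\in\mathcal S$ and $\|\bar v-s\|_U^2=\widetilde O(h^{2\alpha+2})$.

Now write $u=u_1+u_2$, where $u_1$ collects the variances $\sigma^2+t\le h^2$. Split (2.1) accordingly as $\ell_v=\ell_0+\ell_v^{(1)}+\ell_v^{(2)}$.

**Step 2: large noise levels.** Put $E_n=(\mu_n-\mu)*u_2$. By Cauchy–Schwarz, every $v\in\mathcal S$ satisfies
$$\big|(\mu-\mu_n)(\ell_v^{(2)}-\ell_{\bar v}^{(2)})\big|\le\|v-\bar v\|_U\,\Xi,\qquad \Xi^2=\int_Q\Big(\frac{2b|E_n|}{1+|z|}+2|\nabla E_n|\Big)^2\frac{dz}U.$$
We have $n\,\mathbb E E_n^2\le\mu*u_2^2$ and $n\,\mathbb E|\nabla E_n|^2\le\mu*|\nabla u_2|^2$.

As in (3.1), $|\nabla^ju_2(w)|\le C(h+|w|)^{2-d-j}$. So $B_2$ contributes $\widetilde O(h^{2-d}/n)$ to $\mathbb E\Xi^2$. Outside $B_2$, use $u_2\le u$, $|\nabla u_2|\le|\nabla u|$ and (3.1). The expected integrand there is $\widetilde O(|z|^{-d}/n)$. Hence
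$$\mathbb E\Xi^2=\widetilde O(h^{2-d}/n)=\widetilde O(h^{2\alpha+2}).$$

**Step 3: small noise levels.** Put $\psi_v=\ell_v^{(1)}-\ell_{\bar v}^{(1)}$. We have
$$\int u_1\le h^2,\qquad\int|\nabla u_1|\le Ch,\qquad\int|w||\nabla u_1(w)|\,dw\le Ch^2.$$
Since $\int\nabla u_1=0$, we may replace $v(z)$ by $v(z)-v(x)$ in the linear term of $\ell^{(1)}_v(x)$. The constraints in $\mathcal S$ then give $\|\psi_v\|_\infty\le Cb^2h^2$.

Next, $|\psi_v|\le|v-\bar v|*\omega$ with $\omega=2bu_1+2|\nabla u_1|$ and $\int\omega\le Cbh$. We claim that $\mu*\omega\le Cbh\,U$. On $B_2$, this follows from $p\le H$ and $U\ge c$. Outside $B_2$, it follows from $\omega(w)\le Cbh^2g_1(w)\le Cbh^2u(w)$ for $|w|\ge1$. By Cauchy–Schwarz,
$$\mu(\psi_v^2)\le Cb^2h^2\|v-\bar v\|_U^2.$$

Apply Bernstein's inequality on the net from (N2). Passing to the nearest net point changes $\psi_v$ by $\widetilde O(n^{-3})$ and $\|v-\bar v\|_U$ by at most $1/n$. Thus, with probability at least $1-1/n$, all $v\in\mathcal S$ satisfy
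$$|(\mu-\mu_n)\psi_v|\le\widetilde O(h^{\alpha+1})\|v-\bar v\|_U+\widetilde O(h^{2\alpha+2}).$$
Insert Steps 1–3 in (D.2), use $\|\hat s-\bar v\|_U\le\|\hat s-s\|_U+\|\bar v-s\|_U$, and solve the quadratic inequality. This gives $\mathbb E\|\hat s-s\|_U^2=\widetilde O(h^{2\alpha+2})$. ∎

### D.3 Proof of Proposition 3.5 under (H2)

**Step 1: occupation bound.** For $\varrho\ge\lambda$, the intersection of $\mathcal M^\lambda$ with any ball of radius $\varrho$ has volume at most $C\varrho^m\lambda^{d-m}$. Hence $g_t*\mathbf 1_{\mathcal M^\lambda}\le C(1\wedge\lambda/\sqrt t)^{d-m}$. As $d-m\ge3$, we get $\Gamma(\mathcal M^\lambda)\le C\lambda^2$.

Put $\varpi(z)=(\sigma+\operatorname{dist}(z,\mathcal M))^{-1}$. Summing over dyadic values of $\lambda$ yields
$$\sup_x\int_Q\varpi(z)^2u(z-x)\,dz\le C\log n.\tag{D.3}$$

**Step 2: regularity near $\mathcal M$.** Choose finitely many smooth embeddings $\Psi:[-3,3]^m\times B_1^{d-m}\to\mathbb R^d$ with $\Psi^{-1}(\mathcal M)=[-3,3]^m\times\{0\}$. Choose smooth cut-offs $\chi_\Psi$, supported in $\Psi([-1,1]^m\times B_{1/8}^{d-m})$, that sum to one near $\mathcal M$.

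Fix $\Psi$ and $\delta=2^j\sigma\le1/8$. Consider the points $z=\Psi(y,\delta\omega)$ with $y\in[-1,1]^m$ and $\omega$ in the support of $\chi_j(2^j\,\cdot)$. Thus $|\omega|\le4$, and $|\omega|\ge1$ unless $\delta=\sigma$.

Split $p$ by a smooth cut-off that equals one on $\Psi([-2,2]^m\times\{0\})$ and is supported inside the chart. The distant part contributes to $U$ a function with bounded derivatives of all orders. The other part contributes
$$\delta^m\int_{\mathbb R^m}u(a)\,\tilde p(y+\delta w)\,dw,\qquad a=\Psi(y,\delta\omega)-\Psi(y+\delta w,0),$$
where $\tilde p$ is bounded in $C^\alpha$ and supported in $(-3,3)^m$.

Here $|a|+\sigma\asymp\delta(1+|w|)$, and all derivatives of $a$ in $(y,\omega)$ are $O(\delta(1+|w|))$. By (3.1) and the chain rule, all $(y,\omega)$-derivatives of $u(a)$ are $O((\delta(1+|w|))^{2-d})$. Those of $(\nabla u)(a)$ are $O((\delta(1+|w|))^{1-d})$. Both bounds are integrable in $w$, because $m<d-2$.

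Consequently, all $\omega$-derivatives of $\delta^{d-m-2}U$ and $\delta^{d-m-1}\nabla U$ are bounded in $C^\alpha$ as functions of $y$, uniformly in $\delta$. The region $|w|\le1$ and the bound $p\ge1/H$ give $\delta^{d-m-2}U\ge c$. So the same regularity holds for
$$G_\delta(y,\omega)=\delta\,\chi_j(2^j\omega)\,s(\Psi(y,\delta\omega)).$$
For $z=\Psi(y,x')$ in the support of $\chi_\Psi$, we have
$$s(z)=\sum_\delta\delta^{-1}G_\delta(y,x'/\delta).\tag{D.4}$$
With (D.1), this also gives $|s|\le C\varpi\log^2n$ on $Q$.

**Step 3: approximation.** Fix a small $\gamma'>0$. By (N1) with large $\beta$, a function on a cube whose derivatives of each order are $\widetilde O(1)$ can be approximated to any fixed polynomial accuracy in $n$ with $O(n^{\gamma'})$ parameters. This covers multiplication, the cut-offs $\chi_\Psi$, and smooth compactly supported extensions of the maps $\Psi^{-1}$. By (3.1) and (D.1), it also covers the rescaled dyadic pieces of $(1-\sum_\Psi\chi_\Psi)s$. In the same way, sine and cosine on an interval of length $O(n^{\gamma'})$ need $\widetilde O(n^{2\gamma'})$ parameters.

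Expand $G_\delta$ in a Fourier series in $\omega\in[-5,5]^{d-m}$. Discarding frequencies above $n^{\gamma'}$ costs less than any power of $n$. There remain $O(n^{d\gamma'})$ coefficients, each bounded in $C^\alpha([-1,1]^m)$. Approximate each by (N1) with $N=\lceil\mathsf N\rceil$.

This gives a network for $G_\delta$ with size $\widetilde O(n^{(d+2)\gamma'}\mathsf N)$ and error $O(n^{d\gamma'}\mathsf N^{-\alpha/m})$. After clipping its inputs and localising in $\omega$, its error in (D.4) is confined to $|x'|\le C\delta$. Substitute the networks for $\Psi^{-1}$, which is permitted since $G_\delta$ is Hölder continuous. Multiply by the cut-offs and sum over all pieces. We obtain a network $\bar v$ of size $\widetilde O(n^{(d+2)\gamma'}\mathsf N)$ with
$$|\bar v-s|\le Cn^{d\gamma'}\mathsf N^{-\alpha/m}\,\varpi\quad\text{on }Q.$$
For small $\gamma'$, (D.3) shows that $\bar v\in\mathcal S$ and $\|\bar v-s\|_U^2=\widetilde O(n^{-2\alpha/(2\alpha+m)+\gamma})$.

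**Step 4: generalisation.** Applying (2.2) to a point mass gives $\int|\nabla u|^2/u\le\ell_0$. By (2.1), Cauchy–Schwarz and the constraint in $\mathcal S$,
$$|\ell_v(x)-\ell_{v'}(x)|^2\le\widetilde O(1)\int|v-v'|^2(z)\,u(z-x)\,dz\qquad(v,v'\in\mathcal S).$$
Thus $\ell_v-\ell_{\bar v}$ has supremum norm $\widetilde O(1)$ and second moment $\widetilde O(1)\|v-\bar v\|_U^2$. Passing to the net from (N2) changes it by $\widetilde O(1/n)$. Bernstein's inequality and (D.2) now give
$$\mathbb E\|\hat s-s\|_U^2\le C\|\bar v-s\|_U^2+\widetilde O(\mathsf Nn^{\gamma-1})=\widetilde O\big(n^{-2\alpha/(2\alpha+m)+\gamma}\big).\qquad∎$$

## References

[1] I. Azangulov, G. Deligiannidis and J. Rousseau. Convergence of diffusion models under the manifold hypothesis in high-dimensions. arXiv:2409.18804.

[2] S. Bienewald and L. Trottner. Statistical convergence of spherical first hitting diffusion models. arXiv:2605.07625.

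[3] T. Bonis, T. M. Pham Ngoc and V. C. Tran. Optimal score function estimation via derivative constraints. arXiv:2606.19084.

[4] S. Chen, S. Chewi, J. Li, Y. Li, A. Salim and A. R. Zhang. Sampling is as easy as learning the score. ICLR, 2023.

[5] S. Christensen, J. Kallsen, C. Strauch and L. Trottner. Beyond fixed horizons: a theoretical framework for adaptive denoising diffusions. arXiv:2501.19373.

[6] A. Falkowski and L. Słomiński. SDEs with constraints driven by processes with bounded $p$-variation. *Probab. Math. Statist.* 35, 2015.

[7] Z. Kadkhodaie, A.-A. Pooladian, S. Chewi and E. P. Simoncelli. Blind denoising diffusion models and the blessings of dimensionality. arXiv:2602.09639.

[8] C.-K. Lee et al. Beckmann transport models: from autonomous flows to one-step maps. arXiv:2608.01692.

[9] T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158, 1988.

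[10] J. Niles-Weed and Q. Berthet. Minimax estimation of smooth densities in Wasserstein distance. *Ann. Statist.* 50, 2022.

[11] K. Oko, S. Akiyama and T. Suzuki. Diffusion models are minimax optimal distribution estimators. ICML, 2023.

[12] M. Sahraee-Ardakan, M. Delbracio and P. Milanfar. The geometry of noise: why diffusion models don't need noise conditioning. arXiv:2602.18428.

[13] J. Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.* 48, 2020.

[14] M. Skreta, L. Atanackovic, A. J. Bose, A. Tong and K. Neklyudov. The superposition of diffusion models using the Itô density estimator. ICLR, 2025.

[15] A. Stéphanovitch, E. Aamari and C. Levrard. Generalization bounds for score-based generative models: a synthetic proof. arXiv:2507.04794.

[16] Q. Sun, Z. Jiang, H. Zhao and K. He. Is noise conditioning necessary for denoising generative models? ICML, 2025.

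[17] T. Suzuki. Adaptivity of deep ReLU network for learning in Besov and mixed smooth Besov spaces. ICLR, 2019.

[18] R. Tang and Y. Yang. Adaptivity of diffusion models to manifold structures. AISTATS, 2024.

[19] P. Vincent. A connection between score matching and denoising autoencoders. *Neural Comput.* 23, 2011.

[20] Y. Xu, Z. Liu, M. Tegmark and T. Jaakkola. Poisson flow generative models. NeurIPS, 2022.

[21] M. Ye, L. Wu and Q. Liu. First hitting diffusion models for generating manifold, graph and categorical data. NeurIPS, 2022.

[22] L. C. Young. An inequality of the Hölder type, connected with Stieltjes integration. *Acta Math.* 67, 1936.
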